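\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\p}{\partial}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\corr}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{The WDVV-equation in quantum K-theory\\ by cutting at one node}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf 0. Introduction.}
The fundamental cycle of a reducible divisor is the sum of the cycles of
its components. The corresponding statement about structure sheaves is
false, and this is the obstacle to carrying the WDVV-equation over from
quantum cohomology to quantum $K$-theory. Givental \cite{G} overcame it
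by inclusion--exclusion. He resolves the structure sheaf of a singular
fiber of the map to $\overline{\mathcal M}_{0,4}$ by strata of all
codimensions, describes the strata by chains of stable maps, and sums
over the chains to obtain the inverse of a deformed metric
$G_{\al\be}$. Sums over chains also underlie the later and more general
treatments \cite{L,AMS,BHL}.

In this note we prove Givental's theorem without the resolution and
without the sum over chains. We remove the components of a boundary
divisor one at a time, in such an order that each contributes a single
line bundle. The outcome is a relation
\[ G_{\al\be\ga}=\sum_{\ep}(\p_{\al}\p_{\be}R^{\ep})\,G_{\ep\ga} \]
with explicit functions $R^{\ep}$, and the WDVV-equation is the
derivative of this relation. Only gluing of {\em two} stable maps is
used. The plan is that of Witten's topological recursion \cite{W}; the
sources of the other ingredients are discussed in Section 5.

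As in \cite{G}, {\bf the target $X$ is a compact homogeneous K\"ahler
manifold whose $K$-group is generated by holomorphic bundles}, that is,
a flag manifold of a complex semisimple group.\footnote{By the
Borel--Remmert theorem, a compact homogeneous K\"ahler manifold is the
product of a flag manifold and a torus. The condition on $K^*(X)$, which
is used in \cite{G} to define the correlators, excludes the torus.}
Then $H:=K^*(X)\otimes\QQ$ is also the rational Grothendieck group of
coherent sheaves on $X$, and the pairing $\chi(X;\phi\otimes\phi')$ on
$H$ is non-degenerate.

\medskip

{\bf 1. Correlators.}
Let $X_{I,d}$ be the moduli space of genus $0$ stable maps $f:C\to X$ of
degree $d$ with marked points $z_i$, $i\in I$. We write $X_{n,d}$ if
$I=\{1,\dots,n\}$. The space is empty when $d=0$ and $|I|<3$. For
$\psi_1,\dots,\psi_n\in H$ put
\[ (\psi_1,\dots,\psi_n)_{n,d}:=
\chi(X_{n,d};\ev_1^*\psi_1\otimes\dots\otimes\ev_n^*\psi_n). \]
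We also allow an entry $\phi L^k$ with $\phi\in H$, $k\in\ZZ$. It means
that the pull-back of $\phi$ is multiplied by the $k$-th power of the
cotangent line orbibundle at that marked point.

Choose a basis $\{\phi_{\al}\}$ of $H$, write $t=\sum t_{\al}\phi_{\al}$
and $g_{\al\be}=\chi(X;\phi_{\al}\otimes\phi_{\be})$, and form the power
series
\[ \corr{\psi_1,\dots,\psi_m}:=\sum_{d}\sum_{n\ge 0}\frac{Q^d}{n!}\,
(\psi_1,\dots,\psi_m,t,\dots,t)_{m+n,d} \]
in $t$ and the Novikov variables $Q$. The derivative
$\p_{\al}=\p/\p t_{\al}$ adds the entry $\phi_{\al}$ to such a bracket.
Let $F$ be the bracket with no entries. Repeated Greek indices will be
summed, and $(g^{\al\be})$ is the inverse of $(g_{\al\be})$. Define
\[ G:=\tfrac12\, g_{\al\be}t_{\al}t_{\be}+F,\qquad
R^{\ep}:=\corr{\phi_{\mu}L^{-1}}\,g^{\mu\ep}. \]
Subscripts of $G$ and $R^{\ep}$ denote derivatives. Thus
\begin{equation}\label{der}
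\begin{gathered}
G_{\al\be}=g_{\al\be}+\corr{\phi_{\al},\phi_{\be}},\qquad
G_{\al\be\ga}=\corr{\phi_{\al},\phi_{\be},\phi_{\ga}},\\
R^{\ep}_{\al\be}=\corr{\phi_{\al},\phi_{\be},\phi_{\mu}L^{-1}}\,g^{\mu\ep}.
\end{gathered}
\end{equation}
The matrix $(G_{\al\be})$ equals $(g_{\al\be})$ at $t=0$, $Q=0$, so it
has an inverse $(G^{\al\be})$.

\medskip

{\bf 2. Stable maps, cuts and gluing.}
We take two facts from the foundations of quantum cohomology
\cite{K,BM,FP}.

(a) The space $X_{I,d}$ is a compact complex orbifold (a smooth proper
Deligne--Mumford stack). Over a chart centered at $f:C\to X$, the
universal curve has the form $uv=x_p$ near each node $p$ of $C$, and the
{\em smoothing parameters} $x_p$, defined up to units, are part of a
coordinate system on the chart.

(b) Let $I=A\sqcup B$ with $A,B\neq\emptyset$. Gluing identifies the
fiber product $X_{A\sqcup\{*\},e}\times_X X_{B\sqcup\{*\},d-e}$, formed
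using evaluation at $*$, with the moduli space of maps in $X_{I,d}$
equipped with a node that has the markings $A$ and the degree $e$ on one
side.

\smallskip

Fix $M=X_{I,d}$ with $1,2,3\in I$, and let $L$ be the cotangent line
bundle at $z_3$. Call a node of a stable map a {\em cut} if it separates
$z_3$ from both $z_1$ and $z_2$. The {\em type} of the cut is the pair
$(A,e)$ consisting of the set of markings and the degree on the side of
$z_1,z_2$. Its {\em size} is $|A|+\int_e h$, where $h$ is a fixed ample
class on $X$.

All cuts of a curve lie on the path from $z_1$ to $z_3$. By stability,
the part of the curve between two of them has a marked point or a
non-zero degree. Therefore
\begin{equation}\label{size}
\text{\em the sizes of the cuts strictly increase from $z_1$ to $z_3$.}
\end{equation}

Finitely many types occur on $M$. List them as
$(A_1,e_1),\dots,(A_N,e_N)$ in order of non-decreasing size, and let
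$D_j\subset M$ be the locus of maps having a cut of the $j$-th type.
By (\ref{size}), such a cut $p$ is unique. Hence, by (a), $D_j$ is a
smooth divisor with local equation $x_p=0$, and by (b),
\[ D_j=M'_j\times_X M''_j,\qquad M'_j=X_{A_j\sqcup\{3\},\,e_j},\quad
M''_j=X_{(I\setminus A_j)\sqcup\{*\},\,d-e_j}. \]
On the first factor we have given the node the label $3$. This makes
$M'_j$ a space of the same kind as $M$, with its own cuts and its own
bundle $L$. We denote that bundle by $L'_j$, and the projection
$D_j\to M'_j$ by $\pr_j$.

The evaluation maps are submersions, because $X$ is homogeneous. So for
bundles $V$ on $M'_j$ and $W$ on $M''_j$, flat base change and the
projection formula give
\begin{equation}\label{split}
\begin{aligned}
\chi(D_j;V\boxtimes W)&=\chi(X;\ev_*V\otimes\ev_*W)\\
&=\chi(M'_j;V\otimes\ev^*\phi_{\mu})\;g^{\mu\ep}\;
\chi(M''_j;\ev^*\phi_{\ep}\otimes W).
\end{aligned}
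\end{equation}
Here $\ev$ is evaluation at the node, $\ev_*$ is the $K$-theoretic
push-forward, and the second line is the expansion of the pairing in the
basis $\{\phi_{\al}\}$.

The next lemma is classical \cite{W}. We include its proof.

\medskip

{\bf Lemma 1.} {\em $L\cong\calo(D)$, where $D=D_1+\dots+D_N$.}

\medskip

{\em Proof.} On a genus $0$ nodal curve $C$, the sheaf
$\omega_C(z_1+z_2)$ has $h^0=1$ and $h^1=0$. Its section with residue
$1$ at $z_1$ therefore varies holomorphically in families. On each
component along the path from $z_1$ to $z_2$ this section is $dw/w$,
where $w=0,\infty$ are the points of entry and exit. On the other
components it is zero. Its value at $z_3$ is thus a section $s$ of $L$
which vanishes exactly when $z_3$ is off this path, that is, when $C$
has a cut.

It remains to find the order of $s$ at a general point of $D_j$, where
by (a) the curve has just one node. Near such a point the family
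$(C,z_1,z_2,z_3)$ is induced from the family $uv=x$ in
$\CC P^1\times\CC P^1$, with $z_1,z_2,z_3$ given by $u=1$, $u=\infty$,
$v=1$, and with $x$ the smoothing parameter. Our form is
\[ \frac{du}{u-1}=\frac{x\,dv}{v(v-x)}, \]
so $s=x\,dv/(1-x)$ has a simple zero along $x=0$. $\square$

\medskip

{\bf 3. Proof of the recursion relation.}
Let $i_j:D_j\to M$ be the inclusion.

\medskip

{\bf Lemma 2.} {\em In the Grothendieck group of coherent orbisheaves on
$M$,}
\[ 1=L^{-1}+\sum_{j=1}^N (i_j)_*\pr_j^*(L'_j)^{-1}. \]

{\em Proof.} Put $E_j=D_1+\dots+D_j$ and $E_0=0$. Consider a point of
$D_j$, with the curve $C'\cup_p C''$. By (\ref{size}), the divisors
$D_i$, $i<j$, through this point correspond to the cuts which precede
$p$. These are exactly the cuts of $C'$. Hence $E_{j-1}|_{D_j}$ is the
pull-back of the divisor $D$ of the space $M'_j$: both have as a local
equation the product of the smoothing parameters of the cuts of $C'$.
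Lemma 1 for $M'_j$ now gives
$\calo(-E_{j-1})|_{D_j}\cong\pr_j^*(L'_j)^{-1}$, and restriction to
$D_j$ yields the exact sequence
\[ 0\to\calo(-E_j)\to\calo(-E_{j-1})\to
(i_j)_*\pr_j^*(L'_j)^{-1}\to 0. \]
Sum over $j$, and note that $\calo(-E_0)=\calo$, while
$\calo(-E_N)\cong L^{-1}$ by Lemma 1 for $M$.\footnote{For example, on
$\overline{\mathcal M}_{0,5}$ the divisor $D$ is a chain of three lines.
The middle one, with $A=\{1,2\}$, comes first and contributes $\calo$.
Each of the other two contributes $\calo(-1)$.} $\square$

\medskip

{\bf Proposition.} {\em For all $\phi\in H$ and $k\in\ZZ$,}
\begin{equation}\label{trr}
\corr{\phi_{\al},\phi_{\be},\phi L^k}=
\corr{\phi_{\al},\phi_{\be},\phi L^{k-1}}
+R^{\ep}_{\al\be}\,\corr{\phi_{\ep},\phi L^k}.
\end{equation}

{\em Proof.} Take $M=X_{n+3,d}$, multiply the identity of Lemma 2 by
\[ \ev_1^*\phi_{\al}\otimes\ev_2^*\phi_{\be}\otimes
\ev_3^*\phi\otimes L^k\otimes\ev_4^*t\otimes\dots\otimes\ev_{n+3}^*t, \]
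and apply $\chi$. The restriction of $L$ to $D_j$ is the cotangent line
at $z_3$ on the factor $M''_j$. So by (\ref{split}), a type $(A,e)$ with
$|A|=m+2$ contributes
\[ (\phi_{\al},\phi_{\be},\phi_{\mu}L^{-1},t,\dots,t)_{m+3,\,e}\;
g^{\mu\ep}\;(\phi_{\ep},\phi L^k,t,\dots,t)_{n-m+2,\,d-e}. \]
A pair $(A,e)$ with $1,2\in A$, $3\notin A$ fails to occur as a type only
if one of these two moduli spaces is empty, and then the product is
zero. For each $m$ there are $\binom nm$ sets $A$. Summing with the
weights $Q^d/n!$ and using (\ref{der}), we obtain (\ref{trr}). $\square$

\medskip

{\bf 4. The WDVV-identity and its consequences.}

\medskip

{\bf Theorem} (Givental \cite{G}){\bf .} {\em The expression
$G_{\al\be\ep}G^{\ep\ep'}G_{\ep'\ga\de}$ is invariant under all
permutations of $\al,\be,\ga,\de$.}

\medskip

{\em Proof.} Put $k=0$ and $\phi=\phi_{\ga}$ in (\ref{trr}). By
(\ref{der}), the first term on the right is
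$R^{\ep}_{\al\be}g_{\ep\ga}$, and the relation becomes
\begin{equation}\label{main}
G_{\al\be\ga}=R^{\ep}_{\al\be}\,G_{\ep\ga}.
\end{equation}
Using first (\ref{main}) and then its derivative in $t_{\de}$, we find
\[ G_{\al\be\ep}G^{\ep\ep'}G_{\ep'\ga\de}
=R^{\ep}_{\al\be}\,G_{\ep\ga\de}
=G_{\al\be\ga\de}-R^{\ep}_{\al\be\de}\,G_{\ep\ga}. \]
The right side is symmetric in $\al,\be,\de$, and the left side is
symmetric in $\ga,\de$. These permutations generate $S_4$. $\square$

\medskip

This completes the proof of the main theorem. The other results of
\cite{G} follow quickly. Define a metric by
$(\phi_{\al},\phi_{\be}):=G_{\al\be}$ and a product by
$(\phi_{\al}\bullet\phi_{\be},\phi_{\ga}):=G_{\al\be\ga}$.

\medskip

{\bf Corollary 1.} {\em We have
$\phi_{\al}\bullet\phi_{\be}=R^{\ep}_{\al\be}\phi_{\ep}$. The product
and the metric form a commutative associative Frobenius algebra with
unit $1$.}

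\medskip

{\em Proof.} The formula is (\ref{main}). The symmetry of
$G_{\al\be\ga}$ gives commutativity and the Frobenius property. The
Theorem says that
$((\phi_{\al}\bullet\phi_{\be})\bullet\phi_{\ga},\phi_{\de})$ is
symmetric, which gives associativity. For the unit we argue as in
\cite{G}. The map forgetting a marked point is a family of connected
genus $0$ curves, so it pushes $\calo$ forward to $\calo$. Together with
$X_{3,0}=X$, this gives $\corr{1,\phi_{\al},\phi_{\be}}=G_{\al\be}$.
$\square$

\medskip

Let $\Omega_{\al}$ be the matrix with the entry $R^{\ep}_{\al\be}$ in
row $\be$ and column $\ep$.

\medskip

{\bf Corollary 2.} {\em The connection
$d-(1-q)^{-1}\Omega_{\al}\,dt_{\al}$ on $T^*H$ is flat for each
$q\neq1$. The metric $(G_{\al\be})$ is flat.}

\medskip

{\em Proof.} The matrices $\Omega_{\al}$ commute by Corollary 1, and
$\p_{\al}\Omega_{\be}=\p_{\be}\Omega_{\al}$ by their definition. The
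Christoffel symbols of the metric are
$\frac12G_{\al\be\ga}G^{\ga\ep}=\frac12R^{\ep}_{\al\be}$, so its
Levi-Civita connection is the one with $q=-1$. $\square$

\medskip

{\bf Theorem} (Givental \cite{G}){\bf .} {\em The matrix $S$ with the
entries
\[ S_{\be\nu}=g_{\be\nu}+\sum_{k\ge0}q^k\corr{\phi_{\be},\phi_{\nu}L^k} \]
is invertible and satisfies $(1-q)\p_{\al}S=\Omega_{\al}S$.}

\medskip

{\em Proof.} At $t=0$, $Q=0$ the matrix is $(g_{\be\nu})$, so it is
invertible. Put $\phi=\phi_{\nu}$ in (\ref{trr}), multiply by $q^k$ and
sum over $k\ge0$. The result is
\[ \p_{\al}S_{\be\nu}=
\bigl(R^{\ep}_{\al\be}g_{\ep\nu}+q\,\p_{\al}S_{\be\nu}\bigr)
+R^{\ep}_{\al\be}\,(S_{\ep\nu}-g_{\ep\nu}).\qquad\square \]

\medskip

{\bf 5. Some remarks and a question.}

{\em (a) Earlier work.} In cohomology, Lemma 1 is the source of Witten's
topological recursion relation, and the derivation of WDVV by
differentiating that relation is also classical; see \cite{W}. A
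product whose structure constants are second derivatives is said to have
a vector potential; see \cite{M}.

The formula for the product in Corollary 1 is essentially known. Buch
and Mihalcea \cite[Remark 5.3]{BuM} express the structure constants of
the small quantum $K$-ring through the boundary divisor $D$ of
$X_{3,d}$. Abouzaid, McLean and Smith \cite{AMS} correct the three-point
class by means of the components of the same divisor. The formula can
also be read off from Givental's equation for $S$ by expanding at
$q=\infty$.

The device of adding boundary divisors in order of size, so that the
preceding ones restrict to a separating divisor on one factor, appears
in \cite{SD}. There it is applied to rational tails, in the study of the
string and dilaton equations.

What we believe to be new is the use of this device to prove
(\ref{main}) directly, with coefficients that are visibly second
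derivatives, and so to obtain the WDVV-equation as its consequence.

\medskip

{\em (b) Chains.} Solving (\ref{main}) for $R^{\ep}_{\al\be}$ by
iteration gives
\[ R^{\ep}_{\al\be}=F_{\al\be\mu}g^{\mu\ep}
-F_{\al\be\mu}g^{\mu\mu'}F_{\mu'\nu}g^{\nu\ep}+\dots, \]
where subscripts of $F$ denote derivatives. This is the alternating sum
over chains in \cite{G}. The single line bundle $L^{-1}$ thus accounts
for the strata of all codimensions. In (\ref{main}), the two summands of
$G_{\ep\ga}=g_{\ep\ga}+F_{\ep\ga}$ come respectively from the ideal
sheaf and the structure sheaf of $D$.

\medskip

{\em (c) Other targets.} Lee \cite{L} extended the theorem to all smooth
projective $X$ by means of virtual structure sheaves. The line bundle
isomorphisms in Lemmas 1 and 2 concern only the source curves and the
degrees of their components, so we expect the argument to extend as
well. We have not carried this out here. Can a similar ordering shorten
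the proofs of associativity in \cite{AMS,BHL}, where the multiplicative
formal group law is replaced by a more general one?

\end{document}
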